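# NORMAL DIFFUSION ON LOAD-BEARING CRUMPLED WIRES IN TWO DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations on a wire jammed in a planar cavity have given a random walk exponent $d_w=3.03\pm0.05$, close to that of critical percolation. We determine the exponent analytically, using the forces in the packing as a trial current. If the wall pressure stays finite as the cavity grows at fixed packing fraction, the mean square displacement is of order $N$ for every number of steps $N$ up to the finite-size limit. Thus $d_w=2$ exactly, whatever the friction, the plasticity or the distribution of loop sizes. For frictionless wires with bounded bundles and nonvanishing curvature we obtain the same exponent from the equilibrium equations, with no assumption on the pressure. The electrical resistance of a load-bearing packing of fractal dimension $D$ scales with its radius as $R^{2-D}$.

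## I. INTRODUCTION

A long wire pushed into a flat cavity is one of the simplest crumpled structures. It folds into a cascade of loops and finally jams [1]. Its morphology is now known to be controlled by friction and plasticity, and its jammed states contain percolating force chains [2]. Transport on a crumpled wire (CW) is less well understood. Donato, Oliveira and Gomes [3] simulated random walks on photographs of jammed copper wires, in a cavity whose radius was 100 wire diameters. They found $\langle r^2(N)\rangle\sim N^{2/d_w}$ with $d_w=3.03\pm0.05$. This is close to the value for two-dimensional percolation, and it agrees with the Aharony–Stauffer rule $d_w=D+1$ [4] for the measured $D=1.9\pm0.1$. They predicted an electrical resistance $\Re\sim R^{1.1\pm0.1}$, and later experiments on conducting loop patterns also indicated an anomalous resistance [5]. We know of no derivation of these exponents.

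Here we prove that a CW which bears load has $d_w=2$, so that its anomalous behavior can only be a crossover. The reason is that force balance is Kirchhoff's law for each component of the force. Several ingredients are classical. We use Thomson's principle and the variational description of reversible walks [6]. Conductivity and elastic moduli of composites were linked by Milton and by Gibiansky and Torquato [7]. The first integral of a rod is known to survive frictionless contact [8]. What we add is a bound on the walk at finite time and finite size that involves no elastic moduli, an a priori estimate of the forces in a frictionless CW, and the resulting exponents.

Section II defines the network, the walk and the forces. Section III contains the results with their proofs and compares them with Ref. [3]. Section IV gives our conclusions.

## II. MODEL DETAILS AND WALK RULES

The wire is a strip of width $\zeta$ around a curve $\gamma(s)$, where $0\le s\le L$ is arclength. It lies without overlap in the disc $|x|\le R$, and its ends are in injection channels at the wall. The packing fraction is $p=\zeta L/\pi R^2$.

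We cut the wire into $n=L/\zeta$ cells of length $\zeta$. The *site* $x_i$ is the midpoint of the centerline of cell $i$. Two sites are joined by a *bond* if their cells are consecutive or touch. Bonds have length at most $a=2\zeta$. Further bonds of length at most $a$, such as apparent contacts in a photograph, may be added freely. Let $m$ be the number of bonds and $d_i$ the number of bonds at $i$. Each cell has area $\zeta^2$ and lies within $\zeta$ of its site, so $d_i\le27$.

The walk $X_N$ obeys two rules. (i) It starts at $x_i$ with the stationary probability $d_i/2m$. (ii) At each step it crosses one of the bonds at its site, chosen with equal probabilities. We write $r(N)=|X_N-X_0|$. The uniform starting point of Ref. [3] changes $\langle r^2(N)\rangle$ by a factor of at most 27, and so gives the same exponent.

Let $J_{ij}=-J_{ji}$ be the total force exerted by cell $i$ on cell $j$. In equilibrium,
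$$g_i=\sum_jJ_{ij}$$
is the external force on cell $i$. We neglect friction on the two plates covering the cavity. Then $g_i=0$ except at *wall sites*, those with $|x_i|\ge R-a$. We call any antisymmetric vector field on the bonds with this property *balanced*. For every antisymmetric field, balanced or not, put
$$V=\sum_{\rm bonds}J_{ij}\cdot(x_j-x_i)=-\sum_ig_i\cdot x_i,\qquad S=\sum_{\rm bonds}|J_{ij}|^2,\qquad W=\sum_i\frac{|g_i|^2}{d_i}.\tag{1}$$

For the physical forces, the virial $V=2\pi R^2P$ defines the wall pressure $P$, and $F=\sqrt{S/m}$ is the root mean square bond force. With $z=2m/n$, the *load ratio* is
$$\eta=\frac{V}{a\sqrt{mS}}=\frac{2\zeta P}{z\,p\,F}\le1 .\tag{2}$$
The radius does not appear in the last expression.

A family of packings with $R\to\infty$ is *load-bearing* if it admits balanced fields with $\eta\ge\eta_0>0$. In a given material $F$ cannot exceed a fixed crushing force. Hence any family that sustains a pressure bounded away from zero is load-bearing. This definition allows arbitrary friction and plastic history.

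Below, $c$ and $C$ denote positive constants independent of $R$ and $N$.

## III. RESULTS AND DISCUSSION

We begin with an inequality valid for any network whose bonds have length at most $a$.

**Lemma.** *For every nonzero antisymmetric field $J$ and every $N\ge1$,*
$$\frac{N\,V^2}{m\,(S+NW)}-a^2\le\langle r^2(N)\rangle\le a^2N .\tag{3}$$

*Proof.* The transition matrix $\Pi$ is self-adjoint for the weights $d_i/2m$. Its eigenvalues are $1-\epsilon_k$ with $0\le\epsilon_k\le2$. Expand the function $i\mapsto x_i$ in orthonormal eigenvectors, with vector coefficients $c_k$. Then
$$\langle r^2(N)\rangle=2\sum_k|c_k|^2\left[1-(1-\epsilon_k)^N\right].$$
The bracket is at most $N\epsilon_k$, and $\langle r^2(1)\rangle\le a^2$. This gives the upper bound.

For the lower bound we use
$$1-(1-\epsilon)^N+\epsilon\ge\frac{N\epsilon}{1+N\epsilon}.$$
For $\epsilon\le1$ this follows from $(1-\epsilon)^N\le(1+N\epsilon)^{-1}$. For $\epsilon>1$ the left side exceeds 1. We also have
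$$|c_k|^2\frac{N\epsilon_k}{1+N\epsilon_k}=\min_u\left(N\epsilon_k|u|^2+|c_k-u|^2\right).$$
Summing over $k$ and returning to the sites gives
$$\langle r^2(N)\rangle+a^2\ge\frac Nm\min_U\left[\sum_{\rm bonds}|U_j-U_i|^2+\frac1N\sum_id_i|x_i-U_i|^2\right],\tag{4}$$
where $U$ runs over vector functions of the site. For any $U$, summation by parts gives
$$V=\sum_{\rm bonds}J_{ij}\cdot(U_j-U_i)-\sum_ig_i\cdot(x_i-U_i).$$
By the Cauchy–Schwarz inequality, $V^2$ is at most $S+NW$ times the bracket in Eq. (4). ∎

To remove the wall forces we use a cutoff $0\le\chi_i\le1$ that vanishes at wall sites. For balanced $J$ put $\chi_{ij}=(\chi_i+\chi_j)/2$ and $J'_{ij}=\chi_{ij}J_{ij}$. Primes will denote the quantities (1) for $J'$. Since $\chi_ig_i=0$, we have $g'_i=\frac12\sum_j(\chi_j-\chi_i)J_{ij}$. The Cauchy–Schwarz inequality then gives
$$W'\le\frac12\sum_{\rm bonds}(\chi_j-\chi_i)^2|J_{ij}|^2 .\tag{5}$$

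**Theorem 1.** *Let $J$ be balanced and $h>0$. Let $\theta$ be the fraction of bonds with an endpoint in the layer $|x|>R-a-h$. Then, for all $N\ge1$,*
$$\frac{(\eta-\sqrt\theta)_+^2}{1+Na^2/2h^2}\,a^2N-a^2\le\langle r^2(N)\rangle\le a^2N ,\tag{6}$$
*where $y_+=\max(y,0)$. In particular, a load-bearing family with $p\ge p_0>0$ satisfies, for large $R$,*
$$c\,\zeta^2N-a^2\le\langle r^2(N)\rangle\le a^2N,\qquad1\le N\le(R/\zeta)^2,\tag{7}$$
*with $c$ depending only on $\eta_0$ and $p_0$. Its random walk exponent is $d_w=2$.*

*Proof.* Take $\chi_i=\min\{1,(R-a-|x_i|)_+/h\}$. The fields $J$ and $J'$ differ on at most $\theta m$ bonds, so $|V-V'|\le a\sqrt{\theta mS}$. Hence
$$V'\ge(\eta-\sqrt\theta)\,a\sqrt{mS}.$$
Also $S'\le S$, and $W'\le a^2S/2h^2$ by Eq. (5). The Lemma applied to $J'$ gives Eq. (6).

Cells do not overlap, so at most $CR(h+\zeta)/\zeta^2$ sites lie in the layer. Since $d_i\le27$ and $m\ge n-1$, we get $\theta\le C(h+\zeta)/pR$. Take $h=\varepsilon R$, with $\varepsilon$ a small multiple of $p_0\eta_0^2$. Then $\theta\le\eta_0^2/4$ for large $R$, and Eq. (7) follows. ∎

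The condition $p\ge p_0$ served only to make $\theta$ small. Equation (7) therefore also holds for a load-bearing fractal with $L\sim R^D$ and $D<2$, provided the fraction of bonds within $\varepsilon R$ of the wall is uniformly small for small $\varepsilon$. Planarity was not used, so Eq. (6) also applies to balls of wire in three dimensions.

Letting $R\to\infty$ with $\zeta\ll h\ll R$, the lower bound becomes $\eta^2a^2N-a^2$. The coefficient $\eta^2$ cannot be improved. A honeycomb with bonds of length $a$ under equal compression has $\eta=1$ and $\langle r^2(N)\rangle=a^2N$.

The linear law is not produced by rare fast walkers. To see this, use the forward–backward martingale decomposition [9]. Let $\bar X_k=(\Pi x)(X_k)$ be the mean position one step after $X_k$. For even $N$,
$$X_N-X_0=\sum_{k\ {\rm odd}}(X_{k+1}-\bar X_k)-\sum_{k\ {\rm odd}}(X_{k-1}-\bar X_k),\qquad0<k<N.$$
The first sum is a martingale, and by reversibility the second is a martingale in reversed time. Their increments are at most $2a$. Azuma's inequality gives $\langle r^q\rangle\le C_q(a^2N)^{q/2}$, and one more step covers odd $N$. Together with Eq. (7) and Hölder's inequality, this shows that $\langle r^q\rangle$ is of order $(\zeta^2N)^{q/2}$ for every $q>0$, once $N$ exceeds a constant.

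Theorem 1 takes the load as given. For a frictionless wire we can derive it. Let $t=d\gamma/ds$, let $\nu$ be $t$ rotated by $90^\circ$, and define the curvature by $dt/ds=\kappa\nu$. We assume the following.

(a) All contact forces, including those of the wall and channels, are normal and repulsive.

(b) The bending moment is a function $M(\kappa)$ with $M(0)=0$ and $\beta B\le dM/d\kappa\le B$, where $B>0$ and $0<\beta\le1$. This covers linear elasticity ($\beta=1$) and strain-hardening plasticity without unloading.

(c) The wire is in equilibrium, and its straight part in the channel is pushed inward with a force $\mu\ge0$.

(d) The curvature satisfies $|\kappa|\le1/\zeta$, and bundles are bounded in the following sense. From a point on the surface of the wire, move at most $\zeta$ along the wire and cross to its opposite side. If that point is a contact, pass to the touching point of the neighboring strand. We assume that this move can be made at most $b$ times in succession.

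A bundle of five parallel strands, the largest noted in Ref. [3], corresponds to $b=4$. We measure the degree of crumpling by
$$K=\frac{\zeta^2}{L}\int_{\rm inner}\kappa^2\,ds ,$$
where the integral runs over the cells with $|x_i|\le R/2$.

**Theorem 2.** *There are absolute constants $c,C>0$ such that, under (a)–(d), for $R\ge C(b+1)^3\zeta/\beta K$ and $1\le N\le(R/\zeta)^2$,*
$$c\,\frac{\beta^2K^2}{(b+1)^6}\,\zeta^2N-a^2\le\langle r^2(N)\rangle\le a^2N .\tag{8}$$

The bound depends neither on the injection force nor on the stiffness $B$. Thus $d_w=2$ for any family with $b$ bounded and $\beta K$ bounded below, whatever its fractal dimension.

*Proof.* Use units with $\zeta=B=1$, and put $\Lambda=1+\mu$.

*Step 1: the wire is everywhere under compression.* Let $q(s)$ be the force exerted across the section $s$ on the part of the wire beyond it. Let $f_\pm\ge0$ be the measures of contact force on the sides $\gamma\pm\nu/2$. They may contain point forces. The balances of force and torque are
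$$dq=\nu\,(df_--df_+),\qquad \frac{dM}{ds}=q\cdot\nu .$$
The function $q$ has bounded variation, so $M$ and $\kappa$ are Lipschitz in $s$. The tangential component of the first equation is $d(q\cdot t)=\kappa\,dM$. Evaluating the constant of integration in the channel, we obtain the first integral [8]
$$q\cdot t=\mu+\int_0^\kappa u\,M'(u)\,du,\qquad\text{so}\qquad\mu+\tfrac12\beta\kappa^2\le q\cdot t\le\Lambda .\tag{9}$$
The normal component is
$$d(q\cdot\nu)=df_--df_+-\kappa\,(q\cdot t)\,ds .\tag{10}$$

*Step 2: the forces are bounded.* Let $\phi(s)\ge0$ have compact support in $(0,L)$ and bounded second derivative. Multiply Eq. (10) by $\phi$ and integrate by parts twice. Since $|M|\le1$ and $|\kappa|\le1$,
$$\left|\int\phi\,(df_--df_+)\right|\le\int\left(|\phi''|+\Lambda\phi\right)ds .$$

Let $A$ be a closed set of surface points away from the ends of the wire. Let $A^+$ be the set of points within arclength 1 of $A$ on the same side, and let $|A^+|$ be its arclength summed over both sides. Let $A^*$ be the set of points opposite to $A^+$.

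On each side, choose for $\phi$ the indicator of the $\frac12$-neighborhood of $A$, convolved with $2(1-2|s|)_+$. This function equals 1 on $A$, vanishes outside $A^+$, and has $0\le\phi\le1$ and $|\phi''|\le8$. Writing $f(A)$ for the total contact force on $A$, we get
$$f(A)\le f(A^*)+9\Lambda|A^+| .\tag{11}$$

Let $A_0$ consist of both sides of a closed cell with $|x_i|\le3R/4$. Let $A_{k+1}$ be the set of points of other strands that touch $A_k^*$. By (d), $A_{b+1}$ is empty. The pieces of wire carrying $A_k^+$ lie within $2k+2$ of $x_i$. They therefore do not reach the wall, and comparison of areas gives $|A_k^+|\le8\pi(k+1)^2$. Action and reaction give $f(A_k^*)=f(A_{k+1})$. Iterating Eq. (11),
$$f(A_0)\le72\pi\Lambda\sum_{k=0}^b(k+1)^2\le72\pi(b+1)^3\Lambda .$$

The shear force $q\cdot\nu=dM/ds$ has mean at most 2 in absolute value over the cell. By Eq. (10), its variation there is at most $f(A_0)+\Lambda$. The axial force is bounded by Eq. (9). Thus the magnitudes of all the forces on the cell add up to at most
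$$F_*=C(b+1)^3\Lambda .$$

*Step 3: the virial is positive.* Let $\chi_i$ equal 1 for $|x_i|\le R/2$ and decrease linearly in $|x_i|$ to zero at $3R/4$. Then $|\chi_j-\chi_i|\le8/R$ on every bond.

By (a), each force $\varphi$ on a cell can be applied at a point $y$ of its centerline. Integration by parts along cell $i$ gives
$$\sum_{\varphi\ {\rm on}\ i}(y-x_i)\cdot\varphi=-\int_{{\rm cell}\ i}q\cdot t\,ds .\tag{12}$$
The sum includes the two end sections, and is an integral for distributed forces. Multiply Eq. (12) by $\chi_i$ and sum over $i$. A force $\varphi$ exerted by $i$ on $j$ at $y_j$, together with its reaction at $y_i$, contributes to the left side
$$\chi_{ij}\left[(y_j-y_i)-(x_j-x_i)\right]\cdot\varphi+\tfrac12(\chi_j-\chi_i)\left[(y_j-x_j)+(y_i-x_i)\right]\cdot\varphi .$$
Here $(y_j-y_i)\cdot\varphi$ is zero at a section and equals $|\varphi|$ at a contact. The second term is at most $4|\varphi|/R$ in absolute value, and it vanishes unless $\chi_i$ or $\chi_j$ is positive. Therefore
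$$V'\ge\sum_i\chi_i\int_{{\rm cell}\ i}q\cdot t\,ds-\frac{4nF_*}{R}.$$
Since $\kappa^2\le1$, the inner cells have total length at least $Kn$. By Eq. (9), the sum is at least $(\mu+\beta/2)Kn\ge\beta K\Lambda n/2$. The hypothesis on $R$ then gives
$$V'\ge\beta K\Lambda n/4 .$$

Finally, $S'\le nF_*^2$ and $m\le14n$, while Eq. (5) gives $W'\le32nF_*^2/R^2$. Insert these estimates in the Lemma. The factor $\Lambda$ cancels, and Eq. (8) follows. ∎

Apart from fixing $\mu$, the proof uses the hypotheses only in the disc $|x|<7R/8$. They can be met there at every $R$, with fixed $b$ and $K$ bounded below. An example is a row of gently buckled Euler elasticae, each the mirror image of its neighbors and touching them at the crests.

Some hypothesis beyond the packing fraction is necessary. A wire annealed into a smoothed Hilbert curve without contacts is free of stress and has fixed $p$. Yet $\langle r^2\rangle\le C\zeta^2\sqrt N$ on it, because $|\gamma(s)-\gamma(s')|^2\le C\zeta|s-s'|$.

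We can now compare with Ref. [3]. The slope $\alpha=2/d_w=0.66$ was fitted over $100<N<3000$. In this window $\langle r^2\rangle/N$ falls by a factor $30^{0.34}\approx3.2$, and the displacement grows only by a factor $30^{0.33}\approx3.1$. Theorem 1 permits such a fall but limits its total size. In a large load-bearing packing with $p\ge p_0$, a power law with $\alpha<1$ extending from $N_1$ to $N_2>\eta^{-2}$ must satisfy
$$(N_2/N_1)^{1-\alpha}\le\frac{1}{\eta^2-1/N_2}.\tag{13}$$
Enlarging the cavity therefore cannot widen the anomalous window indefinitely.

This separates a load-bearing CW from critical percolation, where subdiffusion persists at all scales [10]. Both structures can transmit stress. However, a spanning critical cluster is typically severed by cutting one bond, so the force it transmits does not grow with its size. The Aharony–Stauffer rule also fails for a load-bearing CW: it gives $d_w$ near 3, whereas the exponent is 2.

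We turn to the electrical resistance. Give each bond unit conductance. For a unit vector $e$, take as electrodes the wall sites whose directions lie within an angle $\pi/2-\delta$ of $e$ and of $-e$. Let $G$ be the conductance between them, averaged over the direction $e$, and put $\Re=1/G$. Let $Q=\sum_i|g_i|$.

**Theorem 3.** *For every balanced field with $a/R\le\delta\le V/6RQ$,*
$$\frac{\eta^2a^2m}{2\pi^2R^2}\le G\le\frac{a^2m}{4(R-a)^2\sin^2\delta}.\tag{14}$$

If the external forces make an angle with the inward normal that stays below a fixed acute angle, then $V/RQ$ is bounded below and $\delta$ can be kept fixed. A load-bearing family with $L\sim R^D$ then has
$$\Re\sim R^{2-D}.\tag{15}$$

*Proof.* For the upper bound use the trial potential $e\cdot x/[2(R-a)\sin\delta]$, truncated at $\pm\frac12$.

For the lower bound let $u$ be the true potential, equal to $\pm\frac12$ on the electrodes. The maximum principle gives $|u|\le\frac12$. Put
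$$I(e)=\sum_{\rm bonds}(e\cdot J_{ij})(u_j-u_i)=-\sum_i(e\cdot g_i)\,u_i .$$
At a given wall site, $u_i=\frac12\,{\rm sgn}(e\cdot x_i)$ except for a fraction $2\delta/\pi$ of the directions $e$. For those directions the difference is at most 1.

The average of $\frac12(e\cdot g_i)\,{\rm sgn}(e\cdot x_i)$ over $e$ is $g_i\cdot x_i/\pi|x_i|$. At wall sites, $x_i/|x_i|$ differs from $x_i/R$ by at most $a/R$. Hence the average of $I$ satisfies
$$\bar I\ge\frac1\pi\left[\frac VR-\left(2\delta+\frac aR\right)Q\right]\ge\frac{V}{2\pi R}.$$
The Cauchy–Schwarz inequality over bonds and directions gives $\bar I^{\,2}\le GS/2$. Using Eq. (2) completes the proof. ∎

For $D=1.9\pm0.1$ the exponent in Eq. (15) is $0.1\pm0.1$, in place of the predicted $1.1\pm0.1$. At fixed packing fraction the resistance stays between two constants. Conversely, suppose that $\Re\sim R^{d_w-D}$ with $d_w>2$ and fixed $\delta$. Then every field allowed in Theorem 3 has
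$$\eta\le C(R/\zeta)^{1-d_w/2}.$$
The value $d_w=3.03$ would require the load ratio to vanish at least as fast as about $R^{-1/2}$.

Theorems 1 and 3 also apply to a wire that carries no stress, because a balanced field can be built from the voids. This is an application of planar duality [11]. A related moment condition appears in the invariance principle of Ref. [12].

Draw the bonds between consecutive or touching cells inside the wire, without crossings. Join each cell that touches the wall to it by one short line. The drawing divides the disc into voids. For a void $v$, let $\ell_v$ be the number of bond sides around it, and let $w_v$ be the diameter of its set of sites. Let $y_1,\dots,y_k$ be the sites joined to the wall, in counterclockwise order, and put
$$\mathcal A=\tfrac12\sum_ly_{l-1}\times y_l,\qquad\Sigma=\sum_v\ell_vw_v^2 ,$$
with $y_0=y_k$. Thus $\mathcal A$ is the area of the polygon formed by these sites.

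**Corollary.** *Suppose that $\mathcal A\ge cR^2$. Then $\Re\le C\Sigma/R^2$ for a fixed small $\delta$ and large $R$. If also $p\ge p_0$ and $\Sigma\le CR^2$, then Eq. (7) holds and $d_w=2$.*

*Proof.* Choose a site $z_v$ on the boundary of each void. The network is connected, so the $k$ voids along the wall are distinct. For the void between lines $l$ and $l+1$, take $z_v=y_l$. Set
$$J_{ij}=(z_v-z_{v'})^\perp,$$
where $v$ and $v'$ lie to the right and left of $i\to j$, and $\perp$ is rotation by $90^\circ$. Put $J=0$ on any added bonds.

The sum of $J_{ij}$ around a site telescopes. It vanishes except at $y_l$, where $g=(y_l-y_{l-1})^\perp$. Thus $J$ is balanced and $V=2\mathcal A$. There are at most $CR/\zeta$ sites $y_l$, each within $\zeta$ of its point on the wall, so $Q\le CR$.

Adjacent voids share a site, so $|J_{ij}|\le w_v+w_{v'}$ and $S\le2\Sigma$. Therefore $\eta^2\ge2\mathcal A^2/(a^2m\Sigma)$. Now apply Theorems 3 and 1, using $m\le CR^2/\zeta^2$. ∎

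These quantities can be read from a photograph. Suppose the voids are round, in the sense that $\ell_v\le Cw_v/\zeta$ and $\sum_vw_v^2\le CR^2$. Then the Corollary gives
$$\Re\le C\max_vw_v/\zeta\le CR/\zeta .$$
Even without load, the resistance exponent of such a packing cannot exceed the Aharony–Stauffer value 1.

## IV. CONCLUSIONS

A load-bearing crumpled wire that is not concentrated at the wall has $d_w=2$, and its resistance scales as $R^{2-D}$. The bounds hold for each configuration and up to the finite-size limit, with no assumption about the statistics of the loops. For frictionless wires with bounded bundles and nonvanishing curvature, $d_w=2$ follows from equilibrium alone. For wires with arbitrary friction and plastic history, it follows from either a finite wall pressure or the moment condition on the voids.

We have not proved that copper wires injected with friction satisfy either of these two conditions as $R\to\infty$. Theorem 2 does not settle this question, since it omits friction and plastic unloading, and elastic wires injected with little friction tend to form spirals [2], which it excludes. Nor do our results dispute the fit of Ref. [3] at $R=100\,\zeta$. They show that the fitted exponent can be asymptotic only if large packings lose their ability to bear load. Measuring the wall pressure at jamming in cavities of several sizes would test this.
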